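\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title[Homogeneous actions]{Finiteness properties of homogeneous actions on the random graph and its relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 20B27; Secondary 03C15, 20J05}
\keywords{random graph, homogeneous structures, oligomorphic actions, finiteness properties}

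\begin{document}

\begin{abstract}
Let $M$ be the random graph or Henson's universal triangle-free graph. We construct a group $\Gamma$ of automorphisms of $M$ such that every isomorphism between finite induced subgraphs extends to an element of $\Gamma$, and such that $\Gamma$ and the stabilizers of all finite sets have type $F_{\infty}$.

The same holds for every transitive homogeneous structure in a finite binary language that has free amalgamation and is defined by forbidding triangles. For the random graph, $\Gamma$ can also be chosen to act properly on a locally finite contractible complex.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Our subject is the finiteness properties of highly symmetric permutation groups. Recall that a group has \emph{type $F_{\infty}$} if it has a classifying space with finitely many cells in each dimension. Such a group is, in particular, finitely presented. An action on a set is \emph{oligomorphic} if there are finitely many orbits of $n$-tuples for every $n$. An action on a relational structure $M$ is \emph{homogeneous} if every isomorphism between finite substructures is the restriction of a group element. For a homogeneous structure $M$, this says that the image of the group is dense in $\Aut(M)$. The survey \cite{MacSurvey} is a general reference for homogeneous structures.

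Oligomorphic actions with well-behaved stabilizers are the input to several constructions. Cornulier \cite{Cornulier} and Bartholdi, Cornulier and Kochloukova \cite{BCK} related them to the finiteness properties of wreath products. Belk and Zaremsky \cite{BZ} showed that a faithful oligomorphic action on a countable set gives a simple group of type $F_{\infty}$, provided that the acting group and the stabilizers of all finite sets have type $F_{\infty}$. The standard examples of such actions are those of Thompson's groups $F$, $T$ and $V$ on dyadic points. The structures on which these groups act homogeneously are very simple: a dense linear order, a dense circular order, and a pure set.

Dense subgroups of the automorphism group of the random graph have a separate history. Macpherson \cite{MacFree} found free ones. Bhattacharjee and Macpherson \cite{BM} found a locally finite one, and Siniora and Solecki \cite{SS} extended this to structures with free amalgamation. Fima, Moon and Stalder \cite{FMS} obtained homogeneous actions of many groups that act on trees. There is a serious obstacle to controlling stabilizers in constructions like these. By a theorem of Fournier-Facio, Kropholler, Lyman and Zaremsky \cite{FKLZ}, if a countable linear group or a group of finite virtual cohomological dimension acts oligomorphically on an infinite set, then some finite set has a stabilizer that is not of type $F_{\infty}$.

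These two lines of work leave the following problem: which homogeneous structures admit a homogeneous action in which the stabilizers of all finite sets have type $F_{\infty}$? We have not seen the problem stated in print, and as far as we know it was open even for the random graph.

We show that such an action exists for the random graph, for Henson's triangle-free graph \cite{Henson}, and, more generally, for every transitive homogeneous structure in a finite binary language that has free amalgamation and is defined by forbidding triangles (Theorem \ref{theorem:main}). For the random graph we give a second example, which also acts properly on a locally finite contractible complex (Theorem \ref{theorem:proper}).

The proof follows the plan that Brown \cite{Brown} used for the groups of Thompson and Houghton, as refined by Stein \cite{Stein}. The difficulty is to find a group to which the plan applies. Thompson's groups are built by gluing partial bijections along a partition, and partial isomorphisms of the random graph cannot be glued in this way, because of the edges between the pieces. We instead grow the graph one vertex at a time. A new vertex comes from a \emph{bud}, which specifies its neighbors among the old vertices and also names one old vertex as its \emph{parent}. There are then three steps.
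\begin{enumerate}
\item We choose an \emph{adjacency rule}, which uses the parents to decide in advance how the vertices coming from two different buds will be related. This makes the order of growth immaterial.
\item The rule determines a directed set of \emph{developments} of $M$, and a group $\Gamma$ of automorphisms that preserve a development up to a finite change.
\item We show that the descending links in the associated complex become highly connected. This comes down to the pigeonhole principle: in a large finite graph, some two vertices look alike from any given small set, and one can be treated as the parent of the other.
\end{enumerate}

We do not solve the problem for all homogeneous structures. In particular, our rules do not cover the $K_{n}$-free graphs for $n \geq 4$, the random tournament, or random hypergraphs. Some restriction on $M$ is unavoidable; see Remark \ref{remark:limits}.

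The paper is arranged as follows. Section \ref{section:prelim} contains three facts about simplicial complexes. Section \ref{section:rules} introduces the structures and the adjacency rules. Section \ref{section:group} constructs the group and proves that it acts homogeneously. Section \ref{section:complex} constructs the complexes and describes their descending links. The finiteness results are proved in Section \ref{section:finiteness}. A reader who is interested only in the random graph can use Example \ref{example:parity} throughout and ignore all labels.

\section{Preliminaries on simplicial complexes} \label{section:prelim}

Subsection \ref{subsection:quoted} quotes a criterion for contractibility and a criterion for type $F_{\infty}$. Subsection \ref{subsection:conic} contains the lemma that will be applied to descending links.

\subsection{Directed sets and Brown's criterion} \label{subsection:quoted}

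A \emph{ranked directed set} is a non-empty partially ordered set $P$ in which any two elements have an upper bound, together with a strictly increasing function $P \to \mathbb{N}$. Let $K$ be a subcomplex of the order complex of $P$ that contains every vertex. We write $K_{[x,y]}$ for the full subcomplex of $K$ on the interval $[x,y]$. The \emph{descending link} of $x$ is the part of its link spanned by vertices less than $x$.

\begin{lemma} \label{lemma:contractible} (a criterion for contractibility; Farley and Hughes \cite[Lemma 2.6]{FH})
If the link of $x$ in $K_{[x,y]}$ is contractible whenever $x<y$, then $K$ is contractible. \qed
\end{lemma}

\begin{theorem} \label{theorem:Brown} (Brown's criterion; see \cite[Corollary 3.3]{Brown})
Let a group $H$ act on $K$, preserving order and rank. Suppose that
\begin{enumerate}
\item $K$ is contractible;
\item every simplex stabilizer has type $F_{\infty}$;
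\item for each $n$, there are finitely many orbits of simplices whose vertices have rank at most $n$;
\item for each $k$, all vertices of sufficiently large rank have $k$-connected descending links.
\end{enumerate}
Then $H$ has type $F_{\infty}$. \qed
\end{theorem}

\subsection{Conic complexes} \label{subsection:conic}

\begin{definition} (conic complex)
A simplicial complex is \emph{$r$-conic} if, for every set $W$ of at most $r$ vertices, there is a vertex $u$ such that $\alpha \cup \{u\}$ is a simplex for each simplex $\alpha \subseteq W$. Thus $0$-conic means non-empty.
\end{definition}

For flag complexes, the next lemma and its proof can be found in Kahle \cite{Kahle}. General conic complexes are studied by Barmak \cite{Barmak}. We include the short argument.

\begin{lemma} \label{lemma:conic} (connectivity of conic complexes)
For $k \geq -1$, every $(2k+2)$-conic complex $K$ is $k$-connected.
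\end{lemma}

\begin{proof}
We induct on $k$, the case $k=-1$ being clear. Cover $K$ by the closed stars of its vertices. Let $K'$ be the intersection of the stars of $v_{1}, \ldots, v_{t}$, where $1 \leq t \leq k+2$.

We claim that $K'$ is $(2k+2-t)$-conic. Given a set $W$ of at most $2k+2-t$ vertices of $K'$, choose a vertex $u$ as in the definition for the set $W \cup \{v_{1}, \ldots, v_{t}\}$. If $\alpha \subseteq W$ is empty or a simplex of $K'$, then each $\alpha \cup \{v_{i}\}$ is a simplex of $K$, and hence so is $\alpha \cup \{v_{i},u\}$. Thus $\alpha \cup \{u\}$ lies in $K'$, proving the claim.

If $t \geq 2$, then $2k+2-t \geq 2(k-t+1)+2$, so $K'$ is $(k-t+1)$-connected by induction. If $t=1$, then $K'$ is a cone. By the Nerve Theorem \cite[Theorem 10.6]{Bjorner}, $K$ is therefore $k$-connected if the nerve of the cover is. Any $k+2$ stars intersect, so the nerve contains the whole $(k+1)$-skeleton of the simplex on its vertex set, and is $k$-connected.
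\end{proof}

\section{Buds and adjacency rules} \label{section:rules}

In Subsection \ref{subsection:structures} we specify the structures under consideration. Adjacency rules are defined in Subsection \ref{subsection:rules}, and two are constructed in Subsection \ref{subsection:examples}.

\subsection{Structures defined by forbidden triangles} \label{subsection:structures}

\begin{definition} ($Q$-graphs)
Let $Q$ be a finite set with an involution $q \mapsto \overline{q}$ and a distinguished element $0 = \overline{0}$. A \emph{$Q$-graph} is a set with a function $f$ that assigns an element of $Q$ to each ordered pair of distinct points, such that $f(y,x) = \overline{f(x,y)}$. Subsets always carry the induced structure. We think of $0$ as the absence of an edge.
\end{definition}

\begin{convention} \label{convention:T}
We fix $Q$ and a set $\cT$ of three-point $Q$-graphs in which the value $0$ does not occur. A $Q$-graph is \emph{admissible} if no subset is isomorphic to a member of $\cT$. We let $\cK$ be the class of non-empty finite admissible $Q$-graphs.
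\end{convention}

\begin{definition} (types)
Let $A$ be a finite admissible $Q$-graph. A \emph{type over $A$} is a function $t: A \to Q$ such that adjoining a point $z$ with $f(z,a) = t(a)$ for all $a \in A$ gives an admissible $Q$-graph. We then say that $z$ \emph{realizes} $t$, and write $t = \tp(z/A)$.
\end{definition}

If two admissible $Q$-graphs are glued along a common subset, and all the new pairs get the value $0$, then the resulting \emph{free amalgam} is admissible. In particular, a type over $A$ extends by zero to a type over any finite admissible $B \supseteq A$. By Fra\"{\i}ss\'{e}'s theorem \cite{MacSurvey}, there is a unique countable admissible $Q$-graph $M(Q,\cT)$ in which every type over every finite subset is realized.

\begin{example} (some structures $M(Q,\cT)$)
Take $Q = \{0,1\}$. If $\cT$ is empty we get the random graph, and if $\cT$ consists of the triangle we get Henson's triangle-free graph. Taking $Q = \{0, \rightarrow, \leftarrow\}$ gives the generic oriented graph, and the generic oriented graphs that omit one or both of the three-point tournaments. Larger sets $Q$ give the random edge-colored graphs. They also give the universal homogeneous metric space with non-zero distances $1$, $2$, $3$, where the distance $2$ plays the role of $0$.
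\end{example}

\subsection{Adjacency rules} \label{subsection:rules}

\begin{convention} \label{convention:labels}
We fix a non-empty countable set $\Lambda$ of \emph{labels} and a group $L$ acting faithfully and oligomorphically on $\Lambda$. We assume that the pointwise stabilizer of every finite set of labels, including the empty set, has type $F_{\infty}$.
\end{convention}

\begin{definition} (buds)
A \emph{bud} of $A \in \cK$ is a triple $e = (a,t,\lambda)$, where $a \in A$ is the \emph{parent}, $t$ is a type over $A$, and $\lambda \in \Lambda$. A point \emph{realizes} $e$ if it realizes $t$. The set of buds of $A$ is denoted $E(A)$. Isomorphisms of $Q$-graphs act on the first two coordinates of a bud, and $L$ acts on the third.
\end{definition}

\begin{definition} \label{definition:rule} (adjacency rule; residuals)
An \emph{adjacency rule} is a family of functions $\rho_{A}: E(A) \times E(A) \to Q$, for $A \in \cK$, that is invariant under isomorphisms and under $L$, and has the following properties.
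\begin{enumerate}
\item[(R1)] (symmetry) $\rho_{A}(e',e) = \overline{\rho_{A}(e,e')}$.
\item[(R2)] (residuals) Let $z$ realize $e \in E(A)$, and let $e' = (a',t',\lambda') \in E(A)$, possibly equal to $e$. The extension of $t'$ by $z \mapsto \rho_{A}(e',e)$ is a type over $A \cup \{z\}$. The bud of $A \cup \{z\}$ with this type, parent $a'$ and label $\lambda'$ is the \emph{residual} $e'/e$.
\item[(R3)] (persistence) In the same situation, $\rho_{A \cup \{z\}}(e'/e, e''/e) = \rho_{A}(e',e'')$ for all $e', e'' \in E(A)$.
\item[(R4)] (twins) For each finite $\Lambda_{0} \subseteq \Lambda$ there is a label $\mu$ with the following property. Let $A \cup \{z,u\} \in \cK$, where $z$ and $u$ are distinct points outside $A$. Let $a,b \in A$ be distinct, with $f(z,u) = f(z,b)$ and $f(a,u) = f(a,b)$. Then, for all $\lambda \in \Lambda_{0}$,
\[ \rho_{A}\big( (a, \tp(z/A), \lambda),\ (b, \tp(u/A), \mu) \big) = f(z,u). \]
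\end{enumerate}
\end{definition}

\begin{remark} \label{remark:commute} (growth in any order)
The map $e' \mapsto e'/e$ is injective, since $e'$ is recovered by restricting the type. Now let $e_{1}, \ldots, e_{k} \in E(A)$. Adjoin points $z_{1}, \ldots, z_{k}$ one at a time, in any order, letting $z_{i}$ realize the current iterated residual of $e_{i}$. By (R1) and (R3),
\[ f(z_{i},z_{j}) = \rho_{A}(e_{i},e_{j}) \qquad (i \neq j), \]
and the type of the final residual of any $e \in E(A)$ takes the value $\rho_{A}(e,e_{i})$ at $z_{i}$. So neither the resulting $Q$-graph nor the composite residual map depends on the order.
\end{remark}

\subsection{Examples of adjacency rules} \label{subsection:examples}

\begin{example} \label{example:parity} (the parity rule for the random graph)
Let $Q = \mathbb{Z}/2\mathbb{Z}$ and $\cT = \emptyset$. Let $\Lambda$ be a single point, which we drop from the notation, and let $L$ be trivial. With the convention $f(a,a)=0$, put
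\[ \rho_{A}\big((a,t),(a',t')\big) = t(a') + t'(a) + f(a,a'). \]
Properties (R1) and (R2) are clear. Property (R3) holds because passing to residuals changes none of the three summands. In the setting of (R4), the sum is $f(z,b) + f(u,a) + f(a,b) = f(z,u)$.

A closely related graph on pairs $(a,t)$ is used to extend partial automorphisms of finite graphs in \cite{HKN}.
\end{example}

The parity rule can create triangles. To avoid them, we rank the buds and let the lower of two buds imitate its parent. The idea is similar to that of the Morley product of invariant types in model theory.

\begin{definition} \label{definition:priority} (the priority rule)
Let $\Lambda = \mathbb{Z}[1/2] \cap (0,1)$, and let $L$ be Thompson's group $F$. Let $e = (a,t,\lambda)$ and $e' = (a',t',\lambda')$ be buds of $A$. Call $q \in Q$ \emph{safe} for $(e,e')$ if the $Q$-graph $A \cup \{z,z'\}$ is admissible, where $z$ realizes $e$, $z'$ realizes $e'$, and $f(z,z') = q$. Note that $0$ is always safe.

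If $\lambda > \lambda'$, put
\[ \rho_{A}(e,e') = \begin{cases} t(a') & \text{if $t(a')$ is safe for $(e,e')$,} \\ 0 & \text{otherwise.} \end{cases} \]
If $\lambda < \lambda'$, put $\rho_{A}(e,e') = \overline{\rho_{A}(e',e)}$. If $\lambda = \lambda'$, put $\rho_{A}(e,e') = 0$.
\end{definition}

The group $F$ is transitive on increasing $k$-tuples in $\Lambda$, with stabilizers isomorphic to $F^{k+1}$ (see \cite{CFP}), and it has type $F_{\infty}$ \cite{BG}. So Convention \ref{convention:labels} is satisfied.

\begin{proposition} \label{proposition:priority} (existence of rules)
For all $Q$ and $\cT$ as in Convention \ref{convention:T}, the priority rule is an adjacency rule.
\end{proposition}

\begin{proof}
Invariance holds because $F$ preserves the order of $\Lambda$, and (R1) holds by definition.

Let $e_{1}, e_{2}, e_{3} \in E(A)$, with repetitions allowed. Adjoin distinct points $z_{i}$ realizing $e_{i}$, with $f(z_{i},z_{j}) = \rho_{A}(e_{i},e_{j})$. We claim that the result is admissible. A forbidden triangle cannot have fewer than three new points, since every value of $\rho_{A}$ is safe. Suppose that $\{z_{1},z_{2},z_{3}\}$ is forbidden. Its values are non-zero, so the three labels are distinct. We may assume that $e_{3}$ has the least label; let $c$ be its parent. Then
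\[ f(z_{1},z_{3}) = f(z_{1},c) \quad \text{and} \quad f(z_{2},z_{3}) = f(z_{2},c). \]
Hence $\{z_{1},z_{2},c\}$ is a forbidden triangle with only two new points. This contradiction proves the claim, and (R2) follows.

For (R3), we may assume that $e'$ has a greater label than $e''$. Let $q$ be the value of the type of $e'$ at the parent of $e''$. It is unchanged on passing to residuals. If $q$ is not safe for $(e',e'')$, then it is not safe for $(e'/e,e''/e)$, and both sides of (R3) are $0$. If $q$ is safe for $(e',e'')$, then $\rho_{A}(e',e'') = q$. The claim, applied to $e,e',e''$, shows that $q$ is safe for $(e'/e,e''/e)$, so both sides are $q$.

For (R4), take $\mu$ less than every member of $\Lambda_{0}$. The value to be tested is $f(z,b) = f(z,u)$, and it is safe because $A \cup \{z,u\}$ is admissible.
\end{proof}

\section{The group determined by a rule} \label{section:group}

We now fix an adjacency rule. Subsection \ref{subsection:developments} shows that each $A \in \cK$ grows canonically into a copy of $M(Q,\cT)$. (Compare the iteration of one-point extensions in \cite{KM}. Here it is essential that points can be added singly and in any order.) Subsection \ref{subsection:thegroup} defines the group.

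\subsection{Developments} \label{subsection:developments}

\begin{definition} (development)
A \emph{development} with \emph{base} $A \in \cK$ consists of a $Q$-graph $R \supseteq A$, a family $\cP$ of finite admissible subsets of $R$ with $A \in \cP$, and a point $s(B,e) \in R - B$ for each $B \in \cP$ and $e \in E(B)$. Writing $B+e = B \cup \{s(B,e)\}$, we require:
\begin{enumerate}
\item[(D1)] $s(B,e)$ realizes $e$, and $B+e \in \cP$;
\item[(D2)] $s(B+e,\, e'/e) = s(B,e')$ whenever $e' \neq e$;
\item[(D3)] every member of $\cP$ is \emph{reachable} from $A$, meaning that it is obtained by finitely many steps $B \mapsto B+e$, and $R$ is the union of $\cP$.
\end{enumerate}
An \emph{isomorphism} of developments is an isomorphism of the $Q$-graphs that respects the bases, the families $\cP$ and the functions $s$.
\end{definition}

By (D2), distinct buds of $B$ give distinct points $s(B,e)$.

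\begin{definition} (runs, swaps and promotion)
A \emph{run} from $A$ is a finite or infinite sequence of \emph{steps} $(e_{1},z_{1}), (e_{2},z_{2}), \ldots$, where $B_{0} = A$, $e_{n} \in E(B_{n-1})$, and $B_{n} = B_{n-1} \cup \{z_{n}\}$ is obtained by adjoining a point that realizes $e_{n}$.

For an infinite run, the elements of the direct limit of the injective residual maps $E(B_{0}) \to E(B_{1}) \to \cdots$ are called \emph{rays}. The point $z_{n}$ \emph{lies on} the ray represented by $e_{n}$. The run is \emph{fair} if infinitely many points lie on each ray. Since the sets $E(B)$ are countable, every finite run extends to a fair one.

Suppose that $e_{n+1} = e'/e_{n}$ for some $e' \in E(B_{n-1})$ with $e' \neq e_{n}$. A \emph{swap} replaces steps $n$ and $n+1$ by $(e',z_{n+1})$ and $(e_{n}/e',z_{n})$. A \emph{rearrangement} is the result of finitely many swaps.

Given a fair run and $e \in E(B_{n})$, consider the first point outside $B_{n}$ on the ray of $e$. Successive swaps move its step to position $n+1$, where its bud is $e$. We call this \emph{promoting} $e$.
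\end{definition}

Swaps are reversible. By Remark \ref{remark:commute}, a swap of steps $n$ and $n+1$ changes neither the $Q$-graphs $B_{m}$ with $m \neq n$ nor the residual maps between their sets of buds. Consequently, all rearrangements of a fair run are fair and have the same rays, with the same points on each ray in the same order.

\begin{lemma} \label{lemma:setonly} (independence of the order)
Let $\pi'$ and $\pi''$ be rearrangements of a fair run, and suppose that both reach the set $B$ after $n$ steps. Then they define the same map from $E(B)$ to the set of rays.
\end{lemma}

\begin{proof}
Fix $e \in E(A)$. We first show that if two fair runs differ by one swap, then promoting $e$ in both gives runs that are equal or differ by one swap not involving the first step. Let the given swap be at positions $i$ and $i+1$, and let the step to be promoted be at position $m$ in the first run.

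If $m \in \{i,i+1\}$, then the swap or its inverse is the beginning of one of the promotions, and the promoted runs are equal. If $m<i$, then the promotion does not interfere with the swap. If $m>i+1$, first bring the step to position $i+2$. Positions $i$, $i+1$, $i+2$ now use the residuals of three distinct buds $e_{i}, e', e''$ of $B_{i-1}$, in the orders $(e_{i},e',e'')$ and $(e',e_{i},e'')$. Two more swaps give $(e'',e_{i},e')$ and $(e'',e',e_{i})$, which differ by a swap at positions $i+1$ and $i+2$. The rest of the promotion does not involve these positions. This proves the assertion.

Suppose now that $\pi'$ and $\pi''$ have the same first step, with bud $e$. Promoting $e$ throughout a chain of swaps from $\pi'$ to $\pi''$ gives a chain that never moves the first step. By induction, if $\pi'$ and $\pi''$ have the same first $k$ steps, then they are related by swaps of later steps. They then define the same map on $E(B_{k})$.

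Finally, suppose that $\pi'$ and $\pi''$ are as in the statement and have the same first $k<n$ steps. Let $(e,z)$ be step $k+1$ of $\pi''$. By the preceding paragraph, $e$ represents the same ray in both runs, so promoting $e$ in $\pi'$ moves the point $z$. Since $z \in B$, this only involves swaps among the first $n$ steps, and does not change the map on $E(B)$. The runs now have the same first $k+1$ steps. Repeating this, we reach the case $k=n$.
\end{proof}

\begin{proposition} \label{proposition:development} (existence and uniqueness of developments)
\begin{enumerate}
\item Every $A \in \cK$ is the base of a development.
\item Every isomorphism between the bases of two developments extends uniquely to an isomorphism of the developments.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1). Choose a fair run $\pi$ from $A$, and let $R$ be the union of its sets $B_{n}$. Let $\cP$ consist of the sets $B_{n}$ of all rearrangements of $\pi$. For $B \in \cP$ and $e \in E(B)$, let $s(B,e)$ be the first point outside $B$ on the ray of $e$. This is well defined by Lemma \ref{lemma:setonly}. Promotion gives (D1). Property (D2) holds because $e'$ and $e'/e$ represent the same ray, which is different from that of $e$. Property (D3) is clear.

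We prove (2). Say that a run \emph{follows} a given development if $z_{n} = s(B_{n-1},e_{n})$ for all $n$. By (D2), swaps preserve this property. Let $\pi$ be a fair run from $A$ that follows the development. By repeated promotion,
\begin{equation} \label{equation:initial}
\begin{gathered}
\text{every finite run from $A$ that follows the development} \\
\text{is an initial segment of a rearrangement of $\pi$.}
\end{gathered}
\end{equation}
Thus $\pi$ determines $R$, $\cP$ and $s$, exactly as in the proof of (1). An isomorphism of bases transports $\pi$, one step at a time, to a fair run that follows the second development. The resulting bijection is therefore an isomorphism of developments. It is unique by (D3).
\end{proof}

\begin{corollary} \label{corollary:development} (properties of a development)
In any development:
\begin{enumerate}
\item for any two members of $\cP$, some member is reachable from both;
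\item if $C$ is reachable from $B$ and $s(B,e) \in C$, then $C$ is reachable from $B+e$;
\item the point $s(B,e)$ determines the label of $e$, and in this way each label is carried by infinitely many points;
\item $R$ is isomorphic to $M(Q,\cT)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) follows from \eqref{equation:initial}, since every rearrangement of $\pi$ eventually agrees with $\pi$. For (2), take a run from $B$ to $C$ that follows the development, extend it to a fair one that does too, and promote $e$. The promoted point is $s(B,e)$, so only the steps leading to $C$ are affected. Statement (3) holds because residuals have the same label and $\pi$ is fair.

By (1) and (D3), every finite subset of $R$ lies in some $B \in \cP$. So $R$ is countable and admissible. A type over such a subset extends by zero to $B$, and is then realized by a point $s(B,e)$. This proves (4).
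\end{proof}

\subsection{The directed set and the group} \label{subsection:thegroup}

From now on we write $M = M(Q,\cT)$, and consider developments whose underlying $Q$-graph is $M$.

\begin{definition} (expansion; the set $\cV$)
Let $\sigma$ be a development and let $B$ be a member of its family $\cP$. Restricting $s$ to the sets reachable from $B$ gives a development $\tau$ with base $B$. Its underlying $Q$-graph is still $M$, by Corollary \ref{corollary:development}(1). We call $\tau$ an \emph{expansion} of $\sigma$ and write $\sigma \leq \tau$. The \emph{rank} of a development is the cardinality of its base.

The expansions of a given development form a directed set, so having a common expansion is an equivalence relation. We fix one equivalence class $\cV$. It is a ranked directed set.
\end{definition}

\begin{definition} (the group $\Gamma$)
Since the rule is invariant, $\Aut(M) \times L$ acts on developments, preserving order and rank. We let $\Gamma$ be the stabilizer of the class $\cV$. Thus $(g,l) \in \Gamma$ as soon as $(g,l)$ carries one member of $\cV$ to another.
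\end{definition}

\begin{proposition} \label{proposition:dense} (the action on $M$)
The action of $\Gamma$ on $M$ through its first coordinate is faithful and homogeneous.
\end{proposition}

\begin{proof}
Suppose that $(1,l) \in \Gamma$, and let $\sigma \in \cV$. A point with label $\lambda$ in $\sigma$ has label $l\lambda$ in $(1,l)\sigma$. These two developments have a common expansion, so they give the same label to all but finitely many points. By Corollary \ref{corollary:development}(3), $l$ fixes every label. Hence $l=1$.

Let $\phi: S \to S'$ be an isomorphism between finite subsets of $M$. Choose $\sigma, \sigma' \in \cV$ with bases $A \supseteq S$ and $A' \supseteq S'$. Let $C$ be the free amalgam of copies of $A$ and $A'$ along $\phi$. Every type is the type of a bud, so we can add the points of $C-A$ one at a time. This gives an expansion $\tau$ of $\sigma$ whose base is isomorphic to $C$ over $A$. Likewise, $\sigma'$ has an expansion $\tau'$ whose base is isomorphic to $C$ over $A'$. The resulting isomorphism between the bases of $\tau$ and $\tau'$ extends $\phi$. By Proposition \ref{proposition:development}(2), it extends to $g \in \Aut(M)$ with $(g,1)\tau = \tau'$, and so $(g,1) \in \Gamma$.
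\end{proof}

\section{Complexes defined by elementary expansions} \label{section:complex}

Throughout this section, $S$ is a finite subset of $M$, possibly empty, and $\Gamma_{(S)}$ is its pointwise stabilizer. Subsection \ref{subsection:complex} gives a contractible $\Gamma_{(S)}$-complex, modeled on that of Stein \cite{Stein}. Subsection \ref{subsection:links} treats its descending links.

\subsection{The complex $X_{S}$} \label{subsection:complex}

\begin{definition} (elementary expansion; the complex $X_{S}$)
Let $\sigma \in \cV$ have base $A$, and let $U \subseteq E(A)$ be finite. By (D2), the set $A \cup \{ s(A,e) \mid e \in U \}$ is reachable from $A$, with the new points added in any order. We write $\sigma+U$ for the expansion with this base, and call it an \emph{elementary expansion} of $\sigma$.

Let $\cV_{S}$ be the set of members of $\cV$ whose bases contain $S$. It is a ranked directed set. We let $X_{S}$ be the complex whose simplices are the chains $\sigma_{0} < \cdots < \sigma_{k}$ in $\cV_{S}$ such that $\sigma_{k}$ is an elementary expansion of $\sigma_{0}$.
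\end{definition}

An expansion of $\sigma$ is determined by its base. Hence the interval $[\sigma,\sigma+U]$ consists of the $\sigma+U'$ with $U' \subseteq U$, ordered by inclusion, and all expansions within it are elementary. So $X_{S}$ is closed under taking faces.

\begin{proposition} \label{proposition:complex} (the action on $X_{S}$)
The action of $\Gamma_{(S)}$ on $X_{S}$ satisfies conditions (1)--(3) of Theorem \ref{theorem:Brown}.
\end{proposition}

\begin{proof}
Let $\sigma<\tau$ have bases $A$ and $C$, and put $U = \{ e \in E(A) \mid s(A,e) \in C \}$. This set is finite and non-empty. By (D2) and Corollary \ref{corollary:development}(2), $\sigma+U \leq \tau$. The link of $\sigma$ in $(X_{S})_{[\sigma,\tau]}$ is therefore the order complex of the non-empty subsets of $U$, which is a cone. Lemma \ref{lemma:contractible} gives (1).

By Proposition \ref{proposition:development}(2), the map $(g,l) \mapsto (g|_{A},l)$ identifies the stabilizer of $\sigma$ in $\Gamma_{(S)}$ with $\Aut(A)_{(S)} \times L$. A simplex with least vertex $\sigma$ is given by a chain of finite sets of buds of $A$. Let $\Lambda_{0}$ be the finite set of labels of these buds. The stabilizer of the simplex fixes $\sigma$, permutes $\Lambda_{0}$, and contains the pointwise stabilizer of $\Lambda_{0}$ in $L$. Since $\Aut(A)$ is finite, the last subgroup has finite index. Convention \ref{convention:labels} now gives (2).

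There are finitely many $Q$-graphs $A \supseteq S$ with at most $n$ points, up to isomorphism over $S$. By Proposition \ref{proposition:development}(2), there are thus finitely many orbits of vertices of rank at most $n$. For each $A$, there are finitely many $L$-orbits of sets of at most $n$ buds, because $L$ acts oligomorphically on $\Lambda$. This gives (3).
\end{proof}

\subsection{The descending link} \label{subsection:links}

\begin{definition} \label{definition:removable} (removable sets)
Let $S \subseteq A \in \cK$. Consider triples $(z,a,\lambda)$ with $z \in A-S$, $a \in A - \{z\}$ and $\lambda \in \Lambda$. Given $k \geq 1$ such triples $(z_{i},a_{i},\lambda_{i})$, put $Z = \{z_{1}, \ldots, z_{k}\}$. The set of these triples is \emph{removable} if
\begin{enumerate}
\item the $z_{i}$ are distinct, and no $a_{i}$ lies in $Z$;
\item the buds $e_{i} = (a_{i}, \tp(z_{i}/A-Z), \lambda_{i})$ of $A-Z$ are distinct;
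\item $\rho_{A-Z}(e_{i},e_{j}) = f(z_{i},z_{j})$ for $i \neq j$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lemma:link} (description of the descending link)
Let $\sigma \in \cV_{S}$ have base $A$. The removable sets are the simplices of a complex $D(A,S)$, and the descending link of $\sigma$ in $X_{S}$ is its barycentric subdivision.
\end{lemma}

\begin{proof}
Suppose that $\sigma = \tau + \{e_{1}, \ldots, e_{k}\}$, where $\tau \in \cV_{S}$ has base $B$. For each $i$, record the point $s(B,e_{i})$ and the parent and label of $e_{i}$. These triples form a removable set, by Remark \ref{remark:commute}.

Conversely, let a removable set be given. Choose any development $\tau_{0}$ with base $A-Z$. By (2) and (3), there is an isomorphism from the base of $\tau_{0} + \{e_{1}, \ldots, e_{k}\}$ to $A$ that fixes $A-Z$ and sends the point of $e_{i}$ to $z_{i}$. It extends to an isomorphism onto $\sigma$. Transporting $\tau_{0}$ by this isomorphism gives a development $\tau \in \cV_{S}$ that induces the given removable set. If $\tau'$ is another, then the isomorphism $\tau \to \tau'$ that fixes $A-Z$ is also an automorphism of $\sigma$ that fixes $A$ pointwise. It is thus the identity, and $\tau = \tau'$.

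So the vertices $\tau$ of the descending link correspond bijectively to removable sets. Since residuals have the same parents and labels, the developments $\tau'$ with $\tau \leq \tau' < \sigma$ correspond to the non-empty subsets of the removable set of $\tau$. Both assertions follow.
\end{proof}

\begin{proposition} \label{proposition:links} (the descending link is conic)
In the situation of Lemma \ref{lemma:link}, if $|A| > |S| + 2r + |Q|^{2r}$, then $D(A,S)$ is $r$-conic.
\end{proposition}

\begin{proof}
Let $W$ be a set of at most $r$ vertices. Let $Y \subseteq A$ be the set of their first and second coordinates, and let $\Lambda_{0}$ be the set of their labels. By the pigeonhole principle, there are distinct $u,b \in A - (S \cup Y)$ such that
\begin{equation} \label{equation:twins}
f(y,u) = f(y,b) \quad \text{for all } y \in Y.
\end{equation}
Choose $\mu$ for $\Lambda_{0}$ as in (R4). We claim that $(u,b,\mu)$ is the required vertex.

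Let $\{ (z_{i},a_{i},\lambda_{i}) \} \subseteq W$ be removable, with $Z$ and $e_{i}$ as in Definition \ref{definition:removable}. Put $B = A - (Z \cup \{u\})$, and define buds of $B$ by
\[ e'_{i} = (a_{i}, \tp(z_{i}/B), \lambda_{i}), \qquad e = (b, \tp(u/B), \mu). \]
We check that the set remains removable when $(u,b,\mu)$ is added. Condition (1) holds by the choice of $u$ and $b$. By \eqref{equation:twins} and (R4),
\[ \rho_{B}(e'_{i},e) = f(z_{i},u). \]
It follows that $e'_{i}/e = e_{i}$. The $e'_{i}$ are therefore distinct, and each differs from $e$ because $a_{i} \neq b$. This is condition (2). Finally, (R3) gives
\[ \rho_{B}(e'_{i},e'_{j}) = \rho_{A-Z}(e_{i},e_{j}) = f(z_{i},z_{j}) \qquad (i \neq j). \]
The last two displayed equations, together with (R1), are condition (3).
\end{proof}

\section{Finiteness properties of the groups} \label{section:finiteness}

We now assemble the results, first for an arbitrary rule and then for the two rules of Subsection \ref{subsection:examples}.

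\begin{theorem} \label{theorem:general} (groups determined by adjacency rules)
Let $\Gamma$ be the group determined by an adjacency rule. For every finite $S \subseteq M$, the pointwise and setwise stabilizers of $S$ in $\Gamma$ have type $F_{\infty}$. In particular, $\Gamma$ has type $F_{\infty}$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{theorem:Brown} to the action of $\Gamma_{(S)}$ on $X_{S}$. Conditions (1)--(3) hold by Proposition \ref{proposition:complex}. By Lemma \ref{lemma:link}, Proposition \ref{proposition:links} and Lemma \ref{lemma:conic}, every vertex of rank greater than
\[ |S| + 4k+4 + |Q|^{4k+4} \]
has a $k$-connected descending link. This is condition (4). So $\Gamma_{(S)}$ has type $F_{\infty}$, as does the setwise stabilizer, in which it has finite index.
\end{proof}

\begin{theorem} \label{theorem:main} (dense subgroups of type $F_{\infty}$)
Let $Q$ and $\cT$ be as in Convention \ref{convention:T}. Then $\Aut(M(Q,\cT))$ has a dense subgroup of type $F_{\infty}$ in which the stabilizer of every finite set has type $F_{\infty}$. In particular, this holds for the random graph and for Henson's triangle-free graph.
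\end{theorem}

\begin{proof}
Use the priority rule (Proposition \ref{proposition:priority}), and apply Proposition \ref{proposition:dense} and Theorem \ref{theorem:general}.
\end{proof}

\begin{theorem} \label{theorem:proper} (a proper action)
For the random graph, the subgroup in Theorem \ref{theorem:main} can be chosen to act with finite stabilizers on a locally finite contractible simplicial complex.
\end{theorem}

\begin{proof}
Use the parity rule (Example \ref{example:parity}) and the complex $X_{\emptyset}$. Since there is only one label, each $A \in \cK$ has finitely many buds and finitely many removable sets. So $X_{\emptyset}$ is locally finite. The stabilizer of a vertex with base $A$ is the finite group $\Aut(A)$.
\end{proof}

\begin{remark} \label{remark:limits} (other homogeneous structures)
Theorem \ref{theorem:main} cannot extend to all binary structures with free amalgamation. Henson \cite{HensonDigraphs} constructed continuum many homogeneous oriented graphs by forbidding sets of tournaments. An oriented graph with a homogeneous action is determined by the acting group, a vertex stabilizer, and the double coset that describes the arcs. Hence only countably many of them admit a homogeneous action of a finitely presented group with finitely generated vertex stabilizers.

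It seems reasonable to ask whether the theorem holds whenever there is free amalgamation and the forbidden structures are finite in number. The first case left open is the $K_{4}$-free graph. The restriction to triangles enters in the proof of Proposition \ref{proposition:priority}, where the lowest of three new points is replaced by its parent. In a larger forbidden configuration there may also be old points, and the parent need not be adjacent to them.
\end{remark}

\end{document}
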